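\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[The Hilbert transform and UMD constants in finite dimensions]
{On the gap between the Hilbert transform and UMD constants in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of the $X$-valued Hilbert transform and the UMD constant of $X$ can differ by a power of $\dim X$, in either direction. More precisely, for every $d$ there is a $d$-dimensional Banach space for which these constants have orders $d^{1/3}$ and $d^{1/6}$ respectively, and another one for which the orders are interchanged. The recent examples of Lorist and van Neerven give a ratio of order $\sqrt{\log d}$. Furthermore, every pair of values permitted by the quadratic inequalities of Burkholder and Bourgain occurs, up to absolute factors, in polynomial dimension. This remains true for spaces which satisfy, together with their duals, Clarkson's inequality with a prescribed exponent $q>2$. The main tool is a dimension reduction theorem which preserves upper as well as lower bounds for martingale transforms and for the Hilbert transform.
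\end{abstract}

\maketitle

\section{Introduction}

By theorems of Burkholder \cite{Burk83} and Bourgain \cite{Bour83}, the Hilbert transform is bounded on $L^p(\R;X)$, $1<p<\infty$, exactly when the Banach space $X$ has the UMD property. Write $\hbar_{p,X}$ for the norm of this operator and $\beta_{p,X}$ for the UMD$_p$ constant of $X$ (see Subsection \ref{subsec:UMD}). The quantitative form of the equivalence reads
\begin{equation}\label{eq:quadratic}
 \hbar_{p,X}\lesssim \beta_{p,X}^2,\qquad \beta_{p,X}\lesssim \hbar_{p,X}^2,
\end{equation}
see \cite[Chapter 5]{HNVW1}. Whether the squares can be removed was a long-standing question, recorded in \cite{Burk01} and \cite[Problem O.6]{HNVW1}. Lorist and van Neerven \cite{LN26} have recently shown that neither of them can. For each $m\geq 1$ they constructed a space of dimension $2^m$ with $\hbar_{2,X}\eqsim m$ and $\beta_{2,X}\eqsim\sqrt m$, and a second space of the same dimension with the opposite behaviour.

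In these examples the two constants are still very close when measured against the dimension $d$: their ratio is of order $\sqrt{\log d}$. The general upper bound is far larger. By John's theorem both $\hbar_{2,X}$ and $\beta_{2,X}$ are at most $\sqrt d$, so \eqref{eq:quadratic} gives
\begin{equation}\label{eq:trivial}
 \frac{\hbar_{2,X}}{\beta_{2,X}}\lesssim d^{1/4},\qquad
 \frac{\beta_{2,X}}{\hbar_{2,X}}\lesssim d^{1/4}.
\end{equation}
Each constant separately can grow like a power of $d$, as follows from Qiu's work \cite{Qiu12} on iterated $L^p(L^q)$-spaces. This leaves room for a finite-dimensional substitute for the linear comparison: {\em do $\hbar_{p,X}$ and $\beta_{p,X}$ agree up to a power of $\log d$, or at least up to a factor $d^{o(1)}$?} If so, the two constants would always have the same polynomial rate of growth in the dimension.

Our main result answers this question in the negative, in both directions. The scalar field may be $\R$ or $\C$.

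\begin{theorem}\label{thm:main}
For every $d\geq 1$ there are $d$-dimensional Banach spaces $X$ and $Y$ such that for all $p\in(1,\infty)$
\begin{equation}\label{eq:main}
\begin{aligned}
 \hbar_{p,X}&\eqsim_p d^{1/3}, &\qquad \beta_{p,X}&\eqsim_p d^{1/6},\\
 \hbar_{p,Y}&\eqsim_p d^{1/6}, &\qquad \beta_{p,Y}&\eqsim_p d^{1/3}.
\end{aligned}
\end{equation}
\end{theorem}

Thus the dimension needed for the extreme cases of \eqref{eq:quadratic} drops from $2^m$ to $O(m^3)$, and the largest value of each ratio in \eqref{eq:trivial} grows polynomially. We do not determine the best exponent, which lies between $1/6$ and $1/4$.

The phenomenon is not confined to the extreme cases of \eqref{eq:quadratic}, and it survives strong convexity and smoothness assumptions. For $2<q<\infty$ we say that $Z$ satisfies {\em Clarkson's inequality with exponent $q$} if, as in $L^q$,
\begin{equation}\label{eq:Clarkson}
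 \|x+y\|^q+\|x-y\|^q\leq 2^{q-1}\bigl(\|x\|^q+\|y\|^q\bigr),\qquad x,y\in Z.
\end{equation}

\begin{theorem}\label{thm:pairs}
Let $h,b\geq 1$ satisfy $h\leq b^2$ and $b\leq h^2$, and let $\theta\in(0,1]$. Then there is a Banach space $Z$ with
\[
 \dim Z\leq 128\max\{h,b\}^{3/\theta}
\]
such that $\hbar_{p,Z}\eqsim_p h$ and $\beta_{p,Z}\eqsim_p b$ for all $p\in(1,\infty)$. If $\theta<1$, then in addition both $Z$ and $Z^*$ satisfy \eqref{eq:Clarkson} with $q=2/(1-\theta)$.
\end{theorem}

For comparison, John's theorem forces $\dim Z\gtrsim\max\{h,b\}^2$.

\smallskip

Let us describe the proof. From \cite{LN26} we take two $N\times N$ matrices, $N=2^m$, the upper estimates for them (Proposition \ref{prop:LN}), and the way in which a norm is built from a matrix. One of the two is the summation matrix, whose r\^ole in this problem goes back to Wenzel \cite{Wen04}. Our task is to replace these matrices by matrices of rank $O(m^3)$.

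It is known that a random projection approximates the summation matrix entrywise, with a small constant error, in rank $O(m^3)$; see Alon, Lee, Shraibman, and Vempala \cite{ALSV13}. This alone is not enough. An error matrix with bounded entries can have UMD constant of order $m$, which would erase the gap between $m$ and $\sqrt m$.

In Section \ref{sec:reduction} we prove that the error made by a Gaussian projection is much better than its entries suggest. In rank $O(m^3)$ both its UMD constant and its Hilbert transform constant are $O(\sqrt m)$. We estimate the error on each Haar coefficient by a product of an $\ell^1$-norm and a Euclidean norm. The Euclidean norms are summed by orthogonality, and the $\ell^1$-norms by the martingale cotype $2$ inequality of $\ell^1_N$. Theorems \ref{thm:main} and \ref{thm:pairs} are deduced in Section \ref{sec:gap}.

\section{Preliminaries}

Implicit constants are absolute, except for a dependence indicated by a subscript. The Euclidean norm and inner product are denoted by $|\cdot|$ and $\langle\cdot,\cdot\rangle$. All spaces are constructed over $\C$. The constants defined below do not change if a complex space is regarded as a real one, so this also produces real examples, of twice the dimension.

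\subsection{UMD constants and the Hilbert transform}\label{subsec:UMD}

Let $X\neq\{0\}$ be a Banach space and $p\in(1,\infty)$. The constant $\beta_{p,X}$ is the infimum of all $C$ for which
\[
 \Bigl\|\sum_{k=1}^K\eps_kd_k\Bigr\|_{L^p(\Omega;X)}\leq C\Bigl\|\sum_{k=1}^Kd_k\Bigr\|_{L^p(\Omega;X)}
\]
holds for all finite $X$-valued martingale difference sequences and all $\eps_k\in\{-1,1\}$. The constant $\hbar_{p,X}$ is the norm on $L^p(\R;X)$ of
\[
 Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\frac{f(y)}{x-y}\ud y.
\]
Both constants are at least $1$. Extrapolation through weak $L^1$-estimates, based on the Gundy and the Calder\'on--Zygmund decompositions respectively, gives
\begin{equation}\label{eq:extrapolation}
 \beta_{p,X}\eqsim_p\beta_{2,X},\qquad \hbar_{p,X}\eqsim_p\hbar_{2,X},
\end{equation}
uniformly in $X$; see \cite[Theorem 4.2.7]{HNVW1} and \cite[Theorem 11.2.5]{HNVW3}. Hence we only need to consider $p=2$.

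\subsection{Haar multipliers and dyadic shifts}\label{subsec:Haar}

A {\em dyadic grid} is a family $\mathcal G=\bigcup_{k\in\mathbb Z}\mathcal G_k$, where $\mathcal G_k$ is a partition of $\R$ into half-open intervals of length $r2^{-k}$ for some fixed $r>0$, and the two halves $I_-,I_+$ of each $I\in\mathcal G_k$ belong to $\mathcal G_{k+1}$. For a vector-valued $f\in L^2$ put
\[
 h_I=|I|^{-1/2}(\mathbf 1_{I_-}-\mathbf 1_{I_+}),\qquad f_I=\int_\R fh_I\ud x.
\]

Let $\mathcal U$ be the set of all operators
\begin{equation}\label{eq:U}
 Uf=\sum_{k=1}^{K}\eps_k\sum_{\substack{I\subset[0,1)\\ |I|=2^{1-k}}}f_Ih_I,\qquad K\geq1,\quad \eps_k\in\{-1,1\},
\end{equation}
where $I$ runs over the standard dyadic grid. These are the martingale transforms for the dyadic filtration of $[0,1)$. We set
\[
 \beta_X:=\sup_{U\in\mathcal U}\|U\|_{\mathcal L(L^2(\R;X))},\qquad \hbar_X:=\hbar_{2,X}.
\]
The UMD constant can be computed on dyadic martingales \cite[Theorem 4.2.5]{HNVW1}, and therefore
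\begin{equation}\label{eq:dyadic}
 \beta_X\eqsim\beta_{2,X}.
\end{equation}

The {\em dyadic shift} of a grid $\mathcal G$ is the operator
\begin{equation}\label{eq:shift}
 \mathrm{Sh}_{\mathcal G}f=\sum_{I\in\mathcal G}f_I\,\frac{h_{I_-}-h_{I_+}}{\sqrt2}.
\end{equation}
We will use Petermichl's representation of the Hilbert transform \cite{Pet00} (see also \cite[Section 5.1]{HNVW1}).

\begin{proposition}\label{prop:Petermichl}
There is a constant $c\neq0$ such that $cH$ belongs to the closure, in the weak operator topology of $L^2(\R)$, of the convex hull of the dyadic shifts.
\end{proposition}

The next lemma is the standard martingale cotype $2$ estimate for $\ell^1_N$. We include the short proof.

\begin{lemma}\label{lem:cotype}
Let $N\geq1$ and $L=1+\log N$. For every dyadic grid $\mathcal G$ and every $f\in L^2(\R;\ell^1_N)$,
\[
 \sum_{I\in\mathcal G}\|f_I\|_1^2\leq e^2L\,\|f\|_{L^2(\R;\ell^1_N)}^2.
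\]
\end{lemma}

\begin{proof}
Let $r=1+1/L\in(1,2]$. Its conjugate exponent is $L+1$, so $\|x\|_r\leq\|x\|_1\leq e\|x\|_r$ on $\C^N$. By the uniform convexity inequality of Ball, Carlen, and Lieb \cite{BCL94},
\[
 \tfrac12\bigl(\|x+y\|_r^2+\|x-y\|_r^2\bigr)\geq\|x\|_r^2+(r-1)\|y\|_r^2,\qquad x,y\in\C^N.
\]
Let $\E_k$ denote averaging over the intervals of $\mathcal G_k$. If $\E_kf$ equals $x$ on $I\in\mathcal G_k$, then $\E_{k+1}f$ equals $x\pm|I|^{-1/2}f_I$ on the two halves of $I$. Consequently
\[
 \frac1L\sum_{I\in\mathcal G_k}\|f_I\|_r^2\leq\|\E_{k+1}f\|_{L^2(\R;\ell^r_N)}^2-\|\E_kf\|_{L^2(\R;\ell^r_N)}^2.
\]
It remains to sum over $k$ and to use that each $\E_k$ is a contraction.
\end{proof}

\subsection{The constants of a matrix}\label{subsec:matrix}

Let $T$ be an $N\times N$ matrix and let $U$ be a bounded operator on $L^2(\R)$, acting coordinatewise on $\C^N$-valued functions. We write $\|U\otimes T\|$ for the norm of $f\mapsto T(Uf)$ from $L^2(\R;\ell^1_N)$ to $L^2(\R;\ell^\infty_N)$. By duality,
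\begin{equation}\label{eq:duality}
 \|U\otimes T\|=\sup\Bigl|\int_\R\langle TUf,g\rangle\ud x\Bigr|,
\end{equation}
where $f$ and $g$ range over the unit ball of $L^2(\R;\ell^1_N)$. The quantities
\[
 \beta(T):=\sup_{U\in\mathcal U}\|U\otimes T\|,\qquad \hbar(T):=\|H\otimes T\|
\]
satisfy the triangle inequality as functions of $T$.

\subsection{Gaussian matrices}

The following deviation inequality is due to Schechtman \cite{Sch06}; see also \cite[Theorem 9.1.1]{Ver18}.

\begin{proposition}\label{prop:deviation}
Let $\Gamma$ be a $d\times M$ matrix with independent standard real Gaussian entries, and let $g$ be a standard Gaussian vector in $\R^M$. Then for every bounded set $K\subset\R^M$
\[
 \E\sup_{z\in K}\bigl||\Gamma z|-\sqrt d\,|z|\bigr|\lesssim\E\sup_{z\in K}|\langle g,z\rangle|.
\]
\end{proposition}

\section{Dimension reduction for martingale transforms and the Hilbert transform}\label{sec:reduction}

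The theorem below is the main step of the proof. Its first two assertions are the usual consequences of the Johnson--Lindenstrauss method \cite{JL84}. The point is the third one.

\begin{theorem}[Dimension reduction]\label{thm:reduction}
Let $P$ and $Q$ be real $M\times N$ matrices whose columns have Euclidean norm at most $\sqrt\gamma$, and let $T=Q^*P$. Put $L=1+\log N$ and let $d\geq L^2$ be an integer. Then there are real $d\times N$ matrices $A$ and $B$ such that, with $E=B^*A-T$,
\begin{enumerate}[(i)]
 \item all columns of $A$ and $B$ have Euclidean norm $\lesssim\sqrt\gamma$;
 \item $\max_{i,j}|E_{ij}|\lesssim\gamma\sqrt{L/d}$;
 \item $\beta(E)+\hbar(E)\lesssim\gamma L/\sqrt d$.
\end{enumerate}
\end{theorem}

We prove it with the help of two lemmas, in which $P$, $Q$, $\gamma$, and $L$ are as above. For $\xi,\eta\in\C^N$ write
\[
 s(\xi,\eta)=\|\xi\|_1+\|\eta\|_1,\qquad t(\xi,\eta)=|P\xi|+|Q\eta|.
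\]

\begin{lemma}\label{lem:projection}
For every $d\geq1$ there are a real $d\times M$ matrix $G$ and a number $0\leq\delta\lesssim\sqrt{\gamma L/d}$ such that for all $\xi,\eta\in\C^N$
\begin{equation}\label{eq:norms}
 \bigl||G(P\xi+Q\eta)|-|P\xi+Q\eta|\bigr|\leq\delta s(\xi,\eta).
\end{equation}
Moreover, the matrix $E=Q^*G^*GP-Q^*P$ satisfies
\begin{equation}\label{eq:mixed}
 |\langle E\xi,\eta\rangle|\leq\delta\, s(\xi,\eta)\,t(\xi,\eta)+\tfrac12\delta^2s(\xi,\eta)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset\R^M$ be the convex hull of the columns of $\pm P$ and $\pm Q$. These are at most $4N$ vectors of norm at most $\sqrt\gamma$, so
\[
 \E\sup_{z\in K}|\langle g,z\rangle|\leq\sqrt{2\gamma\log(4N)}\leq2\sqrt{\gamma L}.
\]
By Proposition \ref{prop:deviation}, some realization $G$ of $d^{-1/2}\Gamma$ satisfies
\[
 \delta_0:=\sup_{z\in K}\bigl||Gz|-|z|\bigr|\lesssim\sqrt{\gamma L/d}.
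\]
By homogeneity this is \eqref{eq:norms} for real $\xi,\eta$, with $\delta_0$ in place of $\delta$. For complex $\xi,\eta$ split $z=P\xi+Q\eta$ into its real and imaginary parts $z'$ and $z''$. As $G$ is real, $|Gz|^2=|Gz'|^2+|Gz''|^2$, and the triangle inequality in $\R^2$ gives
\[
 \bigl||Gz|-|z|\bigr|\leq\bigl||Gz'|-|z'|\bigr|+\bigl||Gz''|-|z''|\bigr|\leq2\delta_0\,s(\xi,\eta).
\]
Thus \eqref{eq:norms} holds with $\delta=2\delta_0$.

To prove \eqref{eq:mixed}, abbreviate $s=s(\xi,\eta)$ and $t=t(\xi,\eta)$. Multiplying $\eta$ by a unimodular scalar changes neither of them, so we may assume that $\langle E\xi,\eta\rangle\geq0$. Let $z_\pm=P\xi\pm Q\eta$. By polarization,
\[
 4\langle E\xi,\eta\rangle=\bigl(|Gz_+|^2-|z_+|^2\bigr)-\bigl(|Gz_-|^2-|z_-|^2\bigr).
\]
Since $|z_\pm|\leq t$, it follows from \eqref{eq:norms} that each of the two brackets has absolute value at most $\delta s(2t+\delta s)$. This gives \eqref{eq:mixed}.
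\end{proof}

Inequality \eqref{eq:mixed} holds for all $\xi$ and $\eta$ at once. We may therefore apply it to the Haar coefficients of functions which are chosen after the matrix $G$.

\begin{lemma}\label{lem:error}
Suppose that an $N\times N$ matrix $E$ satisfies \eqref{eq:mixed} for all $\xi,\eta\in\C^N$. Then
\[
 \beta(E)+\hbar(E)\lesssim\delta\sqrt{\gamma L}+\delta^2L.
\]
\end{lemma}

\begin{proof}
Let $U$ be either an operator \eqref{eq:U} or a dyadic shift \eqref{eq:shift}, and let $\mathcal G$ be the corresponding grid. In both cases $Uf=\sum_{I\in\mathcal G}f_I\varphi_I$ with convergence in $L^2$. In the first case $\varphi_I\in\{0,h_I,-h_I\}$, and in the second $\varphi_I=2^{-1/2}(h_{I_-}-h_{I_+})$.

Fix $f$ and $g$ in the unit ball of $L^2(\R;\ell^1_N)$ and put $g^I=\int_\R g\varphi_I\ud x$. For any seminorm $\|\cdot\|$ on $\C^N$ we have
\begin{equation}\label{eq:gI}
 \sum_{I\in\mathcal G}\|g^I\|^2\leq\sum_{I\in\mathcal G}\|g_I\|^2.
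\end{equation}
This is obvious in the first case. In the second case $\|g^I\|^2\leq\|g_{I_-}\|^2+\|g_{I_+}\|^2$, and each interval of $\mathcal G$ is a half of exactly one interval of $\mathcal G$.

Let $s_I=s(f_I,g^I)$ and $t_I=t(f_I,g^I)$. Lemma \ref{lem:cotype} and \eqref{eq:gI} yield
\begin{equation}\label{eq:sumS}
 \Bigl(\sum_{I\in\mathcal G}s_I^2\Bigr)^{1/2}\leq2e\sqrt L.
\end{equation}
Both $P$ and $Q$ have norm at most $\sqrt\gamma$ from $\ell^1_N$ to $\ell^2_M$. Hence by \eqref{eq:gI} and Bessel's inequality
\begin{equation}\label{eq:sumT}
 \Bigl(\sum_{I\in\mathcal G}t_I^2\Bigr)^{1/2}\leq\|Pf\|_{L^2(\R;\ell^2_M)}+\|Qg\|_{L^2(\R;\ell^2_M)}\leq2\sqrt\gamma.
\end{equation}
Combining \eqref{eq:mixed}, \eqref{eq:sumS}, and \eqref{eq:sumT} with the Cauchy--Schwarz inequality we obtain
\begin{align*}
 \Bigl|\int_\R\langle EUf,g\rangle\ud x\Bigr|
 =\Bigl|\sum_{I\in\mathcal G}\langle Ef_I,g^I\rangle\Bigr|
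 &\leq\delta\sum_{I\in\mathcal G}s_It_I+\frac{\delta^2}2\sum_{I\in\mathcal G}s_I^2\\
 &\leq4e\,\delta\sqrt{\gamma L}+2e^2\delta^2L.
\end{align*}
In view of \eqref{eq:duality}, this is the required estimate for $\beta(E)$.

For fixed $f$ and $g$, the integral on the left is a finite linear combination of scalar products $\langle Uf_j,g_i\rangle_{L^2(\R)}$, where $f_j$ and $g_i$ are the coordinates of $f$ and $g$. It is thus a linear functional of $U$ which is continuous in the weak operator topology. So the same bound holds on the closed convex hull of the dyadic shifts, and the estimate for $\hbar(E)$ follows from Proposition \ref{prop:Petermichl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take $G$ and $\delta$ from Lemma \ref{lem:projection}, and let $A=GP$ and $B=GQ$. Since $d\geq L^2$ and $L\geq1$,
\begin{equation}\label{eq:deltasmall}
 \delta\leq\delta\sqrt L\lesssim\sqrt\gamma.
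\end{equation}
By \eqref{eq:norms} the columns of $A$ and $B$ have norm at most $\sqrt\gamma+\delta$, which gives (i). Applying \eqref{eq:mixed} to the unit vectors $e_j$ and $e_i$ and using \eqref{eq:deltasmall}, we get
\[
 |E_{ij}|\leq4\delta\sqrt\gamma+2\delta^2\lesssim\delta\sqrt\gamma\lesssim\gamma\sqrt{L/d},
\]
which is (ii). Finally, by Lemma \ref{lem:error} and \eqref{eq:deltasmall},
\[
 \beta(E)+\hbar(E)\lesssim\delta\sqrt L\,\bigl(\sqrt\gamma+\delta\sqrt L\bigr)\lesssim\delta\sqrt{\gamma L}\lesssim\gamma L/\sqrt d.\qedhere
\]
\end{proof}

\section{The quadratic gap in polynomial dimension}\label{sec:gap}

We first recall the matrices of \cite{LN26} and the passage from a matrix to a norm. After that we apply Theorem \ref{thm:reduction} and prove the results stated in the introduction.

\subsection{The two matrices}\label{subsec:matrices}

Let $m\geq1$ and $N=2^m$. For $0\leq k\leq m$ divide $\{1,\ldots,N\}$ into $2^k$ consecutive {\em blocks} of size $2^{m-k}$, and let $J_k(i)$ be the one containing $i$. Put $\sigma_k=(-1)^{m-k+1}$. The $N\times N$ matrices $\Sigma$ and $D$ are defined by
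\[
 \Sigma_{ij}=\begin{cases}1,&j\leq i,\\0,&j>i,\end{cases}
 \qquad
 D_{ij}=\begin{cases}1,&j=i,\\ \sigma_k,&j\in J_{k-1}(i)\setminus J_k(i),\ 1\leq k\leq m.\end{cases}
\]
The following estimates of Lorist and van Neerven \cite[Proposition 3.3]{LN26} are the only result of that paper which we use without proof.

\begin{proposition}\label{prop:LN}
For all $m\geq1$ one has $\beta(\Sigma)\lesssim\sqrt m$ and $\hbar(D)\lesssim\sqrt m$.
\end{proposition}

The remaining facts that we need are elementary (cf.\ \cite{LN26}).

\begin{lemma}\label{lem:elementary}
Let $m\geq1$.
\begin{enumerate}[(i)]
 \item Each of $\Sigma$ and $D$ can be written as $Q^*P$, where $P$ and $Q$ are real matrices whose columns have Euclidean norm at most $\sqrt{m+1}$.
 \item $\hbar(\Sigma)\gtrsim m-1$.
 \item $\beta(D)\geq m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Index the rows of $P$ and $Q$ by all blocks $J$, and let $P_{Jj}=\mathbf 1_J(j)$. Each $j$ lies in exactly $m+1$ blocks. The $i$th row of $\Sigma$ or $D$, as a function of $j$, has the form $\sum_JQ_{Ji}\mathbf 1_J$ with at most $m+1$ nonzero coefficients, all equal to $\pm1$. For $\Sigma$ this follows from the binary expansion of $i$. For $D$ it follows from the definition, because $\{i\}$ and the sets $J_{k-1}(i)\setminus J_k(i)$ are blocks.

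(ii) The function $f=\sum_{j=1}^Ne_j\mathbf 1_{[j-1,j)}$ has norm $\sqrt N$ in $L^2(\R;\ell^1_N)$. The $i$th coordinate of $\Sigma f$ is $\mathbf 1_{[0,i)}$. If $N/2<i\leq N$ and $x\in(i-1,i)$, then
\[
 \|\Sigma Hf(x)\|_\infty\geq H\mathbf 1_{[0,i)}(x)=\frac1\pi\log\frac{x}{i-x}\geq\frac{(m-1)\log2}\pi.
\]
Such points $x$ form a set of measure $N/2$, and (ii) follows.

(iii) Let $f=\sum_{j=1}^Ne_j\mathbf 1_{[(j-1)/N,j/N)}$, which has norm $1$, and let $U$ be given by \eqref{eq:U} with $K=m$ and $\eps_k=-\sigma_k$. Fix $i$ and let $a_k$ be the average of $D_{ij}$ over $j\in J_k(i)$. Then $|a_k|\leq1$, $a_m=1$, and $a_{k-1}=(a_k+\sigma_k)/2$. On $[(i-1)/N,i/N)$ the $i$th coordinate of $DUf$ equals
\[
 -\sum_{k=1}^m\sigma_k(a_k-a_{k-1})=\frac12\sum_{k=1}^m(1-\sigma_ka_k).
\]
Here $\sigma_ma_m=-1$, while $\sigma_ka_k=(\sigma_ka_{k+1}-1)/2\leq0$ for $k<m$. Hence $\|DUf\|_\infty\geq m/2$ on $[0,1)$.
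\end{proof}

\subsection{From matrices to Banach spaces}\label{subsec:transfer}

The next proposition is the construction of \cite[Proposition 2.2]{LN26}, adapted so that the norm lives on the space through which the matrix factors.

\begin{proposition}\label{prop:transfer}
Let $\rho,\kappa\geq1$. Let $A$ and $B$ be $d\times N$ matrices whose columns have Euclidean norm at most $\rho$, and suppose that the entries of $S=B^*A$ have modulus at most $\kappa$. Then there is a norm on $X=\C^d$ such that
\begin{equation}\label{eq:euclid}
 \rho^{-1}|x|\leq\|x\|_X\leq\rho|x|,\qquad x\in\C^d,
\end{equation}
and such that for every contraction $U$ on $L^2(\R)$
\begin{equation}\label{eq:transfer}
 \kappa^{-1}\|U\otimes S\|\leq\|U\|_{\mathcal L(L^2(\R;X))}\leq\min\bigl\{\rho^2,\ \|U\otimes S\|+2\rho\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
 \|x\|_0=\min\{\|\xi\|_1+|y|:x=A\xi+y\},\qquad \|x\|_X=\max\{\|x\|_0,\|B^*x\|_\infty\}.
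\]
We have $\rho^{-1}|x|\leq\|x\|_0\leq|x|$ and $\|B^*x\|_\infty\leq\rho|x|$, whence \eqref{eq:euclid}. Since $U$ is a contraction on $L^2(\R;\ell^2_d)$, the bound $\rho^2$ in \eqref{eq:transfer} follows.

The map $A:\ell^1_N\to X$ has norm at most $\kappa$, and $B^*:X\to\ell^\infty_N$ is a contraction. Writing $SUf=B^*U(Af)$ we obtain the lower bound in \eqref{eq:transfer}.

Now let $f$ be a simple function of norm $1$ in $L^2(\R;X)$. Choosing a minimizing decomposition of each of its values, we find simple functions $\xi$ and $y$ with $f=A\xi+y$ and $\|\xi\|_1+|y|\leq\|f\|_X$ pointwise. Then $B^*Uf=SU\xi+B^*Uy$, so
\[
 \|B^*Uf\|_{L^2(\R;\ell^\infty_N)}\leq\|U\otimes S\|+\rho.
\]
Furthermore,
\[
 \bigl\|\|Uf\|_0\bigr\|_{L^2(\R)}\leq\|Uf\|_{L^2(\R;\ell^2_d)}\leq\|f\|_{L^2(\R;\ell^2_d)}\leq\rho.
\]
Adding these two estimates and using the density of simple functions completes the proof.
\end{proof}

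\subsection{The extremal examples}\label{subsec:extremal}

\begin{proposition}\label{prop:examples}
For every $m\geq1$ there are complex Banach spaces $X_m$ and $Y_m$ of dimension $4m^3$ which satisfy \eqref{eq:euclid} with $\rho\lesssim\sqrt m$, and for which
\[
 \hbar_{X_m}\eqsim m,\qquad \beta_{X_m}\eqsim\sqrt m,\qquad
 \hbar_{Y_m}\eqsim\sqrt m,\qquad \beta_{Y_m}\eqsim m.
\]
\end{proposition}

\begin{proof}
{\em Step 1: the construction.} Let $N=2^m$ and $T\in\{\Sigma,D\}$. By Lemma \ref{lem:elementary}(i) we can take $\gamma=m+1\leq2m$ in Theorem \ref{thm:reduction}. As $L=1+m\log2\leq2m$, the choice $d=4m^3$ is admissible. We obtain $d\times N$ matrices $A$ and $B$ with columns of norm $\lesssim\sqrt m$ such that $S=B^*A$ satisfies
\begin{equation}\label{eq:close}
 \max_{i,j}|S_{ij}-T_{ij}|\lesssim1,\qquad \beta(S-T)+\hbar(S-T)\lesssim\sqrt m.
\end{equation}
Since $|T_{ij}|\leq1$, Proposition \ref{prop:transfer} applies with $\rho\lesssim\sqrt m$ and $\kappa\lesssim1$. Call the resulting space $X_m$ if $T=\Sigma$, and $Y_m$ if $T=D$.

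{\em Step 2: the space $X_m$.} The operator $H$ and all $U\in\mathcal U$ are contractions on $L^2(\R)$. By \eqref{eq:transfer}, \eqref{eq:close}, and Proposition \ref{prop:LN},
\[
 \beta_{X_m}\leq\beta(\Sigma)+\beta(S-\Sigma)+2\rho\lesssim\sqrt m,\qquad \hbar_{X_m}\leq\rho^2\lesssim m.
\]
By \eqref{eq:transfer}, \eqref{eq:close}, and Lemma \ref{lem:elementary}(ii), there are absolute constants $c,C>0$ with
\[
 \kappa\,\hbar_{X_m}\geq\hbar(\Sigma)-\hbar(S-\Sigma)\geq c(m-1)-C\sqrt m.
\]
This gives $\hbar_{X_m}\gtrsim m$ for all $m$ larger than an absolute constant. For the remaining $m$ the same bound holds because $\hbar_{X_m}\geq1$. Finally, $\beta_{X_m}\gtrsim\sqrt m$ follows from \eqref{eq:quadratic} and \eqref{eq:dyadic}.

{\em Step 3: the space $Y_m$.} In the same way, now using Lemma \ref{lem:elementary}(iii),
\begin{gather*}
 \hbar_{Y_m}\leq\hbar(D)+\hbar(S-D)+2\rho\lesssim\sqrt m,\qquad \beta_{Y_m}\leq\rho^2\lesssim m,\\
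 \kappa\,\beta_{Y_m}\geq\beta(D)-\beta(S-D)\geq m/2-C\sqrt m.
\end{gather*}
Together with $\beta_{Y_m}\geq1$ this yields $\beta_{Y_m}\eqsim m$, and then $\hbar_{Y_m}\gtrsim\sqrt m$ by \eqref{eq:quadratic} and \eqref{eq:dyadic}.
\end{proof}

For the $\ell^2$-sum of two Banach spaces, the definitions give at once
\begin{equation}\label{eq:sum}
 \hbar_{X\oplus_2Y}=\max\{\hbar_X,\hbar_Y\},\qquad \beta_{X\oplus_2Y}=\max\{\beta_X,\beta_Y\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d<8$, take both spaces Euclidean. Otherwise let $m=\lfloor(d/8)^{1/3}\rfloor$, so that $m\eqsim d^{1/3}$. The spaces $X_m$ and $Y_m$ have dimension at most $d$ over either scalar field. Add to each of them a Euclidean $\ell^2$-summand to make the dimension equal to $d$. By \eqref{eq:sum} this does not change the constants in Proposition \ref{prop:examples}, and \eqref{eq:main} follows from \eqref{eq:extrapolation} and \eqref{eq:dyadic}.
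\end{proof}

\subsection{Prescribed constants and uniform convexity}\label{subsec:pairs}

We pass to uniformly convex spaces by complex interpolation with a Hilbert space, a device which goes back to Pisier \cite{Pis79}. Interpolation gives upper bounds directly. Here it also gives lower bounds, because the larger constant in Proposition \ref{prop:examples} has the same order as the distortion $\rho^2$ in \eqref{eq:euclid}. For the standard properties of the complex method used below we refer to \cite[Chapters 4 and 5]{BL76}.

\begin{lemma}\label{lem:interpolation}
Let $X=(\C^d,\|\cdot\|_X)$ satisfy \eqref{eq:euclid}, let $\theta\in(0,1]$, and let $X^\theta=[\ell^2_d,X]_\theta$, where $X^1=X$. Then
\[
 \rho^{-2(1-\theta)}\hbar_X\leq\hbar_{X^\theta}\leq(\hbar_X)^\theta,\qquad
 \rho^{-2(1-\theta)}\beta_X\leq\beta_{X^\theta}\leq(\beta_X)^\theta.
\]
\end{lemma}

\begin{proof}
The upper bounds hold because $L^2(\R;X^\theta)=[L^2(\R;\ell^2_d),L^2(\R;X)]_\theta$ isometrically, and because $H$ and all $U\in\mathcal U$ are contractions on $L^2(\R;\ell^2_d)$. By \eqref{eq:euclid} and interpolation, the identity maps $X^\theta\to X$ and $X\to X^\theta$ both have norm at most $\rho^{1-\theta}$. This gives the lower bounds.
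\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $m=\lceil h^{1/\theta}\rceil$ and $n=\lceil b^{1/\theta}\rceil$, so that $h\leq m^\theta\leq2h$ and $b\leq n^\theta\leq2b$. By Proposition \ref{prop:examples} and Lemma \ref{lem:interpolation},
\[
 \hbar_{X_m^\theta}\eqsim h,\qquad \beta_{X_m^\theta}\lesssim\sqrt h,\qquad
 \hbar_{Y_n^\theta}\lesssim\sqrt b,\qquad \beta_{Y_n^\theta}\eqsim b,
\]
with constants independent of $\theta$. Put $Z=X_m^\theta\oplus_2Y_n^\theta$. As $\sqrt b\leq h$ and $\sqrt h\leq b$, \eqref{eq:sum} shows that $\hbar_Z\eqsim h$ and $\beta_Z\eqsim b$. The assertion for general $p$ follows from \eqref{eq:extrapolation} and \eqref{eq:dyadic}. The real dimension of $Z$ is
\[
 8(m^3+n^3)\leq128\max\{h,b\}^{3/\theta}.
\]

Suppose that $\theta<1$ and $1/q=(1-\theta)/2$. We have $Z=[V,W]_\theta$ isometrically, where $V$ is a Hilbert space and $W=X_m\oplus_2Y_n$. The map $(x,y)\mapsto(x+y,x-y)$ has norm $\sqrt2$ on $\ell^2_2(V)$ and norm at most $2$ on $\ell^\infty_2(W)$. Hence its norm on $\ell^q_2(Z)$ is at most $2^{(1-\theta)/2+\theta}=2^{1-1/q}$, which is \eqref{eq:Clarkson}. The same argument applies to $Z^*=[V^*,W^*]_\theta$.
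\end{proof}

\begin{remark}
Geiss, Montgomery-Smith, and Saksman \cite[Theorem 1.1]{GMS10} proved that for a real Banach space $X$ the operator $R_1^2-R_2^2$, where $R_1$ and $R_2$ are the planar Riesz transforms, has norm $\beta_{p,X}$ on $L^p(\R^2;X)$. Theorem \ref{thm:main} can therefore be read as a statement about two classical singular integrals: for functions with values in a $d$-dimensional space, the norm of either of $H$ and $R_1^2-R_2^2$ can exceed the norm of the other by a factor of order $d^{1/6}$.
\end{remark}

\begin{remark}
The rank $m^3$ enters the proof twice. With $\gamma$ and $L$ of order $m$, it is the rank at which the bound in Theorem \ref{thm:reduction}(ii) becomes $O(1)$, and also the rank at which the bound in Theorem \ref{thm:reduction}(iii) becomes $O(\sqrt m)$. We do not know whether the conclusion of Proposition \ref{prop:examples} can be reached in dimension $m^{2+o(1)}$, which would make the exponent $1/4$ in \eqref{eq:trivial} optimal.
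\end{remark}

\begin{thebibliography}{99}

\bibitem{ALSV13}
N.~Alon, T.~Lee, A.~Shraibman, and S.~Vempala.
\newblock The approximate rank of a matrix and its algorithmic applications.
\newblock In {\em Proceedings of the 45th ACM Symposium on Theory of Computing}, pages 675--684, 2013.

\bibitem{BCL94}
K.~Ball, E.~A. Carlen, and E.~H. Lieb.
\newblock Sharp uniform convexity and smoothness inequalities for trace norms.
\newblock {\em Invent. Math.}, 115:463--482, 1994.

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\newblock {\em Interpolation spaces. An introduction}.
\newblock Springer, 1976.

\bibitem{Bour83}
J.~Bourgain.
\newblock Some remarks on Banach spaces in which martingale difference sequences are unconditional.
\newblock {\em Ark. Mat.}, 21:163--168, 1983.

\bibitem{Burk83}
D.~L. Burkholder.
\newblock A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions.
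\newblock In {\em Conference on harmonic analysis in honor of Antoni Zygmund}, pages 270--286. Wadsworth, 1983.

\bibitem{Burk01}
D.~L. Burkholder.
\newblock Martingales and singular integrals in Banach spaces.
\newblock In {\em Handbook of the geometry of Banach spaces, Vol.~I}, pages 233--269. North-Holland, 2001.

\bibitem{GMS10}
S.~Geiss, S.~Montgomery-Smith, and E.~Saksman.
\newblock On singular integral and martingale transforms.
\newblock {\em Trans. Amer. Math. Soc.}, 362:553--575, 2010.

\bibitem{HNVW1}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
\newblock {\em Analysis in Banach spaces. Vol.~I. Martingales and Littlewood--Paley theory}.
\newblock Springer, 2016.

\bibitem{HNVW3}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
\newblock {\em Analysis in Banach spaces. Vol.~III. Harmonic analysis and spectral theory}.
\newblock Springer, 2023.

\bibitem{JL84}
W.~B. Johnson and J.~Lindenstrauss.
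\newblock Extensions of Lipschitz mappings into a Hilbert space.
\newblock {\em Contemp. Math.}, 26:189--206, 1984.

\bibitem{LN26}
E.~Lorist and J.~van Neerven.
\newblock The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp.
\newblock arXiv:2609.10444, 2026.

\bibitem{Pet00}
S.~Petermichl.
\newblock Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:455--460, 2000.

\bibitem{Pis79}
G.~Pisier.
\newblock Some applications of the complex interpolation method to Banach lattices.
\newblock {\em J. Analyse Math.}, 35:264--281, 1979.

\bibitem{Qiu12}
Y.~Qiu.
\newblock On the UMD constants for a class of iterated $L_p(L_q)$ spaces.
\newblock {\em J. Funct. Anal.}, 263:2409--2429, 2012.

\bibitem{Sch06}
G.~Schechtman.
\newblock Two observations regarding embedding subsets of Euclidean spaces in normed spaces.
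\newblock {\em Adv. Math.}, 200:125--135, 2006.

\bibitem{Ver18}
R.~Vershynin.
\newblock {\em High-dimensional probability}.
\newblock Cambridge University Press, 2018.

\bibitem{Wen04}
J.~Wenzel.
\newblock The UMD constants of the summation operators.
\newblock {\em Quaest. Math.}, 27:111--136, 2004.

\end{thebibliography}

\end{document}
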